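\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ptwo}{\mathcal{P}_2(\R^d)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dSL}{\mathsf{d}_{\mathrm{SL}_0}}
\newcommand{\Was}{\mathsf{W}_2}

\title{Joint stochastic localization and the Wasserstein topology:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic localization turns a Brownian path into a sample from a given probability measure. Using the same path for two measures couples them, and the $L^2$ cost of this coupling is called Eldan's $0$-distance. Alberts, Xu, and Ye proved that, for measures supported on a common compact set, this distance generates the same topology as the $2$-Wasserstein distance. In this work, we give a short proof of their theorem that needs no stability estimate and no localization rate. We start from the sample and recover the Brownian path by an explicit formula, in which one can pass to the limit by bounded convergence. The same argument extends the theorem to all measures with finite second moment.
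\end{abstract}

\section{Introduction}

Stochastic localization (SL), which goes back to Eldan \cite{Eldan}, tilts a probability measure $\mu$ on $\R^d$ at random until it collapses to a point. That point is a function $F_\mu(W)$ of the driving Brownian motion $W$, and its law is $\mu$. Alberts, Xu, and Ye \cite{AXY} proposed to compare measures by localizing them with a shared $W$. For the scheme with identity control, this gives Eldan's $0$-distance
\[
\dSL(\mu,\nu)=\E\big[|F_\mu(W)-F_\nu(W)|^2\big]^{1/2},
\]
which they use as a computable substitute for the $2$-Wasserstein distance $\Was$. Their main theorem on the relation between the two distances \cite[Theorem 5.4]{AXY} states that they are topologically equivalent for measures supported on a common compact set.

The content of this theorem is the continuity of $\mu\mapsto F_\mu$. Since $F_\mu(W)$ is obtained by solving a differential equation over an infinite time horizon, a direct proof has to control how two solutions drift apart. In this work, we go in the opposite direction. We choose the limit points first, so that they converge by construction, and then write down Brownian motions that lead to them. This requires only an integration.

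\subsection{Contributions}

\begin{itemize}
\item We give a new proof of the equivalence theorem of \cite{AXY} (Theorem~\ref{thm:compact}). It rests on the classical innovation formula (Lemma~\ref{lem:innov}), which we also prove. Everything else is textbook probability, as found in \cite{Kallenberg}, and no result of \cite{AXY} is used.

\item We remove the compactness assumption (Theorem~\ref{thm:P2}). The two distances are topologically equivalent on the whole space of measures with finite second moment. This extension appears to be new, and it is not needed for the proof of Theorem~\ref{thm:compact}.
\end{itemize}

\subsection{Related work}

The only earlier proof known to us is the one in \cite[Section 5.2]{AXY}. It truncates both SL processes at a finite time, with an error bound that is uniform in the measure. It then splits the difference of the two drifts into three terms. Two are bounded by Kantorovich--Rubinstein duality, with Lipschitz constants that grow exponentially along the trajectory, and the third by a covariance estimate. An exponential moment bound and Gr\"onwall's inequality complete the argument. Our proof shares with it the description of SL as a noisy observation of a random point, and dispenses with all of the steps just listed.

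The two tools we combine are not new. Lemma~\ref{lem:innov} is a case of the innovation theorem of nonlinear filtering \cite{FKK}. Its link with SL is explained by El Alaoui and Montanari \cite{EM} and by Klartag and Putterman \cite{KP}. Our pathwise formulation and its proof follow Klartag and Lehec \cite[Section 2]{KL}, who use it to couple exponential tilts of one measure. The last step of our proof is the familiar passage from convergence of couplings to convergence of the maps that induce them; see \cite[Section 5.4]{AGS} and \cite[Corollary 5.23]{Villani}. Our contribution is the observation that the innovation formula supplies the convergence of couplings directly.

Up to a time change, $F_\mu$ is the Brownian transport map of Mikulincer and Shenfeld \cite{MS}. For the related Kim--Milman map, quantitative stability in the target is proved in \cite{CPZ,CEP} when one of the two targets is sufficiently regular. For unbounded measures, the fact that the SL process is a function of $W$ is an instance of the innovations problem, treated for independent signal and noise by Allinger and Mitter \cite{AM}. We verify the case we need by the method of Yamada and Watanabe \cite{YW}.

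\subsection{Organization}

Section~\ref{sec:SL} defines the distance and proves the innovation formula. Section~\ref{sec:dist} proves the equivalence theorem and then its extension. Section~\ref{sec:conc} mentions two questions that the method leaves open.

\paragraph{Notation} We write $|\cdot|$ for the Euclidean norm and $\Ptwo$ for the probability measures on $\R^d$ with finite second moment. The distance $\Was(\mu,\nu)$ is the infimum of $\E[|X-Y|^2]^{1/2}$ over all couplings of $X\sim\mu$ and $Y\sim\nu$. Let $\C$ be the space of continuous paths $[0,\infty)\to\R^d$ starting at $0$, with the metrizable topology of locally uniform convergence. Wiener measure on $\C$ is denoted by $\gamma$, and $\|\cdot\|$ is the norm of $L^2(\gamma;\R^d)$.

\section{Stochastic localization}\label{sec:SL}

Throughout this section, $\mu$ is a probability measure supported in the ball $\{|x|\le R\}$.

\subsection{The localization map}

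For $t\ge0$ and $x,y\in\R^d$, set
\begin{equation}\label{eq:drift}
h_t(x;y)=\exp\Big\{\langle x,y\rangle-\frac t2|x|^2\Big\},
\qquad
a^\mu_t(y)=\frac{\int x\,h_t(x;y)\,\mu(\mathrm dx)}{\int h_t(x;y)\,\mu(\mathrm dx)}.
\end{equation}
The SL process with identity control is $\mu_t=p_t\mu$, where $\mathrm dp_t(x)=p_t(x)\langle x-a_t,\mathrm dW_t\rangle$, $p_0=1$, and $a_t$ is the mean of $\mu_t$. Solving this linear equation shows that $p_t(x)$ is proportional to $h_t(x;\theta_t)$, with $\theta_t=W_t+\int_0^ta_s\dd s$. Thus $a_t=a_t^\mu(\theta_t)$, and the process is described by the equation
\begin{equation}\label{eq:SL}
\theta_t=w_t+\int_0^t a^\mu_s(\theta_s)\dd s,\qquad t\ge0,
\end{equation}
with input $w=W$.

The Jacobian of $a_t^\mu$ is the covariance matrix of a probability measure on the ball, so $a_t^\mu$ is $R^2$-Lipschitz. Picard iteration therefore gives a unique solution of \eqref{eq:SL} for each $w\in\C$, which is a Borel, nonanticipating function of $w$. Define the Borel map
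\[
F_\mu(w)=\lim_{t\to\infty}a^\mu_t(\theta_t),
\]
with the value $0$ if the limit does not exist. Lemma~\ref{lem:innov} below shows that the limit exists for $\gamma$-almost every $w$ and has law $\mu$.

\begin{definition}[\cite{AXY}]
Eldan's $0$-distance between $\mu$ and $\nu$ is $\dSL(\mu,\nu)=\|F_\mu-F_\nu\|$.
\end{definition}

\subsection{Recovering the Brownian motion}

Let $X\sim\mu$, and let $B$ be a standard Brownian motion in $\R^d$ independent of $X$. The \emph{innovation process} of $(X,B)$ is
\begin{equation}\label{eq:innov}
W_t=B_t+\int_0^t\big(X-a^\mu_s(sX+B_s)\big)\dd s.
\end{equation}

\begin{lemma}\label{lem:innov}
The innovation process $W$ is a standard Brownian motion, and $F_\mu(W)=X$ a.s.
\end{lemma}

\begin{proof}
Let $\theta_t=tX+B_t$ and $\G_t=\sigma(\theta_s:s\le t)$. By \eqref{eq:innov}, $\theta$ solves \eqref{eq:SL} with input $W$; in particular, $W$ is adapted to $(\G_t)$. By the Cameron--Martin formula, the law of $(sx+B_s)_{s\le t}$ has density $\omega\mapsto h_t(x;\omega_t)$ with respect to the law of $(B_s)_{s\le t}$. Bayes' rule then gives
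\begin{equation}\label{eq:bayes}
a_t^\mu(\theta_t)=\E[X\mid\G_t].
\end{equation}
For $s<t$, the increment $B_t-B_s$ is independent of $\G_s$, so
\[
\E[W_t-W_s\mid\G_s]=\int_s^t\E\big[X-\E[X\mid\G_r]\,\big|\,\G_s\big]\dd r=0.
\]
Hence $W$ is a continuous martingale. It has the same quadratic covariation as $B$, so it is a Brownian motion by L\'evy's characterization. Finally, $X=\lim_{t\to\infty}\theta_t/t$ a.s., so \eqref{eq:bayes} and martingale convergence yield $a_t^\mu(\theta_t)\to\E[X\mid\G_\infty]=X$ a.s.
\end{proof}

\section{Eldan's $0$-distance and the Wasserstein topology}\label{sec:dist}

We use three standard facts. First, $\Was(\mu_n,\mu)\to0$ in $\Ptwo$ if and only if $\mu_n\to\mu$ weakly and the second moments converge \cite[Theorem 6.9]{Villani}. Second, if $\mu_n\to\mu$ weakly, there are random vectors $X_n\sim\mu_n$ and $X\sim\mu$ on one probability space with $X_n\to X$ a.s.\ (Skorokhod's representation). Third, bounded continuous functions are dense in $L^2$ of any Borel probability measure on a metric space. From now on, $\mu_n$ denotes a sequence of measures and not the SL process.

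\subsection{Measures on a compact set}

\begin{theorem}[{\cite[Theorem 5.4]{AXY}}]\label{thm:compact}
Let $K\subset\R^d$ be compact, and let $\mu,\mu_1,\mu_2,\dots$ be probability measures on $K$. Then $\dSL(\mu_n,\mu)\to0$ if and only if $\Was(\mu_n,\mu)\to0$. That is, the two metrics define the same topology on the probability measures on $K$.
\end{theorem}

\begin{proof}
The pair $(F_{\mu_n},F_\mu)$ is a coupling of $\mu_n$ and $\mu$, so $\Was\le\dSL$. Conversely, suppose that $\Was(\mu_n,\mu)\to0$. Take $X_n\sim\mu_n$ and $X\sim\mu$ with $X_n\to X$ a.s., and a Brownian motion $B$ independent of all of them. Let $W^n$ and $W$ be the innovation processes of $(X_n,B)$ and $(X,B)$.

Whenever $y_n\to y$ in $\R^d$, bounded convergence gives
\begin{equation}\label{eq:driftconv}
a_s^{\mu_n}(y_n)=\frac{\E[X_n\,h_s(X_n;y_n)]}{\E[h_s(X_n;y_n)]}\longrightarrow a_s^\mu(y).
\end{equation}
On the event $\{X_n\to X\}$, the integrands in \eqref{eq:innov} therefore converge for every $s$. They are uniformly bounded, so $W^n\to W$ in $\C$ a.s. For any bounded continuous $G:\C\to\R^d$, Lemma~\ref{lem:innov} and bounded convergence now give
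\begin{equation}\label{eq:key}
\|F_{\mu_n}-G\|^2=\E|X_n-G(W^n)|^2\longrightarrow\E|X-G(W)|^2=\|F_\mu-G\|^2.
\end{equation}
By the triangle inequality, $\limsup_n\|F_{\mu_n}-F_\mu\|\le2\|F_\mu-G\|$. Since such $G$ are dense in $L^2(\gamma;\R^d)$, the right-hand side can be made arbitrarily small.
\end{proof}

\begin{remark}
The proof never compares two solutions of \eqref{eq:SL} with the same input. The Lipschitz property of the drift served only to define $F_\mu$, one measure at a time. This is why the argument also works for unbounded measures, whose drifts need not be Lipschitz.
\end{remark}

\subsection{Measures with finite second moment}

For $\mu\in\Ptwo$, formula \eqref{eq:drift} defines a smooth function of $(t,y)\in(0,\infty)\times\R^d$, which may be singular at $t=0$. By a solution of \eqref{eq:SL} we now mean a continuous path that also satisfies $\int_0^T|a_t^\mu(\theta_t)|^2\dd t<\infty$ for each $T$. This only constrains the path near $t=0$, where it is needed for the It\^o integral defining $p_t$ to exist. The next lemma shows that $F_\mu$, and hence $\dSL$, is still well defined. Its proof is deferred to Section~\ref{sec:tech}.

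\begin{lemma}\label{lem:wellposed}
Let $\mu\in\Ptwo$. For $\gamma$-almost every $w$, equation \eqref{eq:SL} has exactly one solution. Up to null sets, it is a Borel, nonanticipating function of $w$. Moreover, \eqref{eq:bayes} and Lemma~\ref{lem:innov} hold for $\mu$.
\end{lemma}

\begin{theorem}\label{thm:P2}
The metrics $\dSL$ and $\Was$ define the same topology on $\Ptwo$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:compact}; only the limit in \eqref{eq:key} needs a new justification. Since $X_n\to X$ a.s.\ and $\E|X_n|^2\to\E|X|^2$, we have $X_n\to X$ in $L^2$. For $s>0$, the functions $h_s(x;y)$ and $xh_s(x;y)$ are bounded uniformly over $x\in\R^d$ and bounded sets of $y$, so \eqref{eq:driftconv} still holds.

Fix $T>0$, and let $\Omega$ be the underlying probability space. The integrands $X_n-a_s^{\mu_n}(sX_n+B_s)$ converge almost everywhere on $(0,T]\times\Omega$. By \eqref{eq:bayes}, their second moments are at most $\sup_n\E|X_n|^2$ for each $s$. They are thus uniformly integrable and converge in $L^1((0,T]\times\Omega)$, which gives $\E\sup_{t\le T}|W^n_t-W_t|\to0$. So $W^n\to W$ in $\C$ in probability. It follows that $G(W^n)\to G(W)$ in $L^2$ for bounded continuous $G$, and \eqref{eq:key} holds.
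\end{proof}

\begin{remark}
The space $(\Ptwo,\dSL)$ is complete. Indeed, a $\dSL$-Cauchy sequence is $\Was$-Cauchy, hence $\Was$-convergent \cite[Theorem 6.18]{Villani}, hence $\dSL$-convergent. Also, the empirical measures of an i.i.d.\ sample from $\mu\in\Ptwo$ converge to $\mu$ in $\Was$ a.s., and therefore in $\dSL$. So Eldan's $0$-distance can be estimated consistently from samples.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:wellposed}}\label{sec:tech}

\paragraph{Uniqueness.}
Let $m^2=\int|x|^2\,\mu(\mathrm dx)$, $t>0$, and $|y|\le r$. Completing the square gives $h_t(x;y)\le e^{r^2/(2t)}$, and Jensen's inequality gives $\int h_t(x;y)\,\mu(\mathrm dx)\ge e^{-rm-tm^2/2}$. The Jacobian of $a^\mu_t$ at $y$ is the covariance of the probability measure proportional to $h_t(\cdot\,;y)\mu$. Its norm is at most the second moment of that measure, and hence at most
\[
L(t,r)=m^2\exp\Big\{\frac{r^2}{2t}+rm+\frac{tm^2}{2}\Big\}.
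\]
By the law of the iterated logarithm, $\gamma$-almost every $w$ satisfies $|w_t|^2=o(t\log(1/t))$ as $t\downarrow0$. Fix such a $w$, let $\theta,\theta'$ be two solutions on $[0,T]$, and put $r_t=\max\{|\theta_t|,|\theta'_t|\}$. By the Cauchy--Schwarz inequality, both solutions differ from $w_t$ by $O(\sqrt t)$, so $r_t^2\le t\log(1/t)$ for small $t$. Thus $L(t,r_t)$ is $O(t^{-1/2})$ near $0$. It is continuous on $(0,T]$, so it is integrable. Since
\[
|\theta_t-\theta'_t|\le\int_0^tL(s,r_s)\,|\theta_s-\theta'_s|\dd s,
\]
Gr\"onwall's inequality gives $\theta=\theta'$.

\paragraph{Existence.}
Let $X\sim\mu$ be independent of $B$, and let $\theta_t=tX+B_t$. The derivation of \eqref{eq:bayes} is unchanged, and it gives $\E\int_0^T|a^\mu_t(\theta_t)|^2\dd t\le Tm^2$. Hence the process $W$ in \eqref{eq:innov} is well defined, and $\theta$ is a.s.\ a solution with input $W$. Exactly as in the proof of Lemma~\ref{lem:innov}, $W$ is a Brownian motion and $a_t^\mu(\theta_t)\to X$ a.s.

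Now consider the regular conditional law of $\theta|_{[0,T]}$ given $W|_{[0,T]}=w$. For almost every $w$, it is concentrated on the solutions with input $w$, so by uniqueness it is a point mass. The location of this mass is a Borel function of $w|_{[0,T]}$ and solves \eqref{eq:SL} on $[0,T]$. By uniqueness again, these solutions are consistent as $T$ varies. This defines the solution map, and $F_\mu(W)=X$ a.s. \qed

\section{Conclusion and future work}\label{sec:conc}

The innovation formula gives the Brownian motion as an explicit function of the localization point and an independent noise. Passing to the limit in this formula shows that $\dSL$ and $\Was$ have the same convergent sequences. Two questions are outside the reach of this argument.

\paragraph{Rates.} The proof gives no modulus of continuity, because it does not quantify the approximation of $F_\mu$ by $G$. It would be interesting to know whether $\dSL$ is bounded by a constant times a positive power of $\Was$ for measures on a fixed compact set.

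\paragraph{Other control processes.} The distances of \cite{AXY} with parameter $\alpha>0$ involve the pseudoinverse of the covariance of the localized measure. The pseudoinverse is discontinuous where the rank drops, so the limit in the innovation formula would need a separate analysis. We make no claim about these distances.

\begin{thebibliography}{99}

\bibitem{AXY} T. Alberts, Y. Xu, and Q. Ye. Joint stochastic localization and applications. arXiv:2505.13410, 2025.

\bibitem{AM} D. F. Allinger and S. K. Mitter. New results on the innovations problem for non-linear filtering. \emph{Stochastics} 4 (1981), 339--348.

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem{CEP} S. Chewi, K. Eichinger, and A.-A. Pooladian. Near-Lipschitz stability of the Kim--Milman flow map. arXiv:2606.23383, 2026.

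\bibitem{CPZ} S. Chewi, A.-A. Pooladian, and M. S. Zhang. Stability of the Kim--Milman flow map. arXiv:2511.01154, 2025.

\bibitem{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709, 2021.

\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{FKK} M. Fujisaki, G. Kallianpur, and H. Kunita. Stochastic differential equations for the non linear filtering problem. \emph{Osaka J. Math.} 9 (1972), 19--40.

\bibitem{Kallenberg} O. Kallenberg. \emph{Foundations of Modern Probability}. 2nd ed., Springer, 2002.

\bibitem{KL} B. Klartag and J. Lehec. Thin-shell bounds via parallel coupling. arXiv:2507.15495, 2025.

\bibitem{KP} B. Klartag and E. Putterman. Spectral monotonicity under Gaussian convolution. arXiv:2107.09496, 2021.

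\bibitem{MS} D. Mikulincer and Y. Shenfeld. The Brownian transport map. arXiv:2111.11521, 2021.

\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
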